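\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
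\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\de}{\,\mathrm d}

\begin{document}

\title[Stable manifolds of arbitrary magnetostatic equilibria]
{Magnetic relaxation to arbitrary equilibria: the stable manifolds of the
non-resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B\in H^\ell(\T^3)$, $\ell>3/2$, be a stationary Euler flow of any size. We
show that every small zero-average divergence-free field in $H^{\ell-1}$ is the
initial velocity of a global solution of the viscous non-resistive MHD equations
which relaxes exponentially to $(0,B)$ and keeps its magnetic topology in the
limit. For every exponential rate, and every sufficiently fast polynomial rate,
the small solutions relaxing at that rate form an analytic manifold modelled on
the corresponding solutions of the linearised equation. No spectral gap is
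needed. If $B\neq0$, every decay exponent in $(0,\|B\|_{L^\infty}^2)$ occurs, and
there are non-stationary solutions which start from rest and relax to $(0,B)$. In
particular the family constructed by Ciampa and Luc\`a for small $B$ is never the
whole stable manifold when $B\ne0$. Finally, we show that the set of all data
converging to $(0,B)$, with no rate imposed, need not be a submanifold of the
phase space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the long-time behaviour of the viscous
non-resistive magnetohydrodynamic system on $\T^3=\R^3/2\pi\Z^3$,
\begin{equation}\label{MHD}\tag{MHD}
\begin{cases}
\partial_tu+\PP(u\cdot\nabla)u-\Delta u=\PP(b\cdot\nabla)b,\\
\partial_tb+(u\cdot\nabla)b=(b\cdot\nabla)u,\\
\dive u=\dive b=0,\qquad (u,b)|_{t=0}=(u^{\rm in},b^{\rm in}).
\end{cases}
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $\PP$ the Leray projector.
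Every stationary Euler flow, that is, every solution of
\begin{equation}\label{MHS}\tag{MHS}
(B\cdot\nabla)B=\nabla P,\qquad \dive B=0,
\end{equation}
gives an equilibrium $(0,B)$. We ask which solutions converge to it.

\subsection{Well-posedness}
In the whole space, \eqref{MHD} is locally well posed in
$H^{\ell-1+\delta}\times H^\ell$ for $\ell>3/2$ and $\delta>0$ \cite{FMRR}, and
also for $\delta=0$ \cite{Li}. Both indices are sharp: norm inflation occurs in
$H^{1/2}\times H^{3/2}$ \cite{CNY}, and in $H^q\times H^\ell$ for $q<\ell-1$
\cite{W}. We therefore fix a real number $\ell>3/2$. A \emph{global solution}
will be a solution with
\begin{equation}\label{class}
\begin{gathered}
u\in C([0,\infty);H^{\ell-1})\cap L^1_{\rm loc}([0,\infty);W^{1,\infty})
\cap L^2_{\rm loc}((0,\infty);H^{\ell+1}),\\
b\in C([0,\infty);H^\ell).
\end{gathered}
\end{equation}
Since $\nabla b\in L^\infty_{\rm loc}L^3$, the usual $L^2$ estimate for a
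difference gives uniqueness in this class.

Global stability theorems are available near special fields. We mention
\cite{LXZ,AZ} for non-zero constant fields, and \cite{CHZ,CS} for two-dimensional
shear fields without zeros.

\subsection{Magnetic relaxation}
The field $b$ is transported by the flow of $u$, while viscosity dissipates
energy. Moffatt \cite{Mo} proposed to release a field of given topology in a
fluid at rest, and to obtain a solution of \eqref{MHS} as $t\to\infty$. For
general data there are topological obstructions \cite{EP}. For related models,
convergence has been proved near particular equilibria \cite{BFV,MN}.

The work closest to ours is that of Ciampa and Luc\`a \cite{CL}, who prescribe
the limit instead of the datum. They assume that $\ell\ge4$ is an integer and that
$\|B\|_{H^{\ell+2}}$ is small. By a normal form and the Lyapunov--Perron method,
they attach to each small $y\in H^\ell$ a solution with $u^{\rm in}$ close to $y$
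and
\begin{equation}\label{CLrate}
\|u(t)\|_{H^\ell}+\|b(t)-B\|_{H^\ell}\lesssim e^{-t/4}\|y\|_{H^\ell}.
\end{equation}
They ask whether this family is the stable manifold of $(0,B)$. They also
conjecture that $B\in H^\ell$ and $y\in H^{\ell-1+\delta}$, with $\ell>3/2$ and
$\delta>0$, should be enough.

\subsection{Main results}
From now on $B\in H^\ell(\T^3)$ is an arbitrary solution of \eqref{MHS}, and
$\partial_B=B\cdot\nabla$. We write $H^r_\sigma$ for the zero-average
divergence-free fields in $H^r$. A displacement $\xi(t,x)$ \emph{generates}
$(u,b)$ if the maps $\eta(t)=\id+\xi(t)$ are volume preserving diffeomorphisms and
\begin{equation}\label{gen}
u=\xi_t\circ\eta^{-1},\qquad b=(\partial_B\eta)\circ\eta^{-1}.
\end{equation}
Suppose that $\xi(t)\to0$ in $C^1$. Then $\eta(t)^{-1}$ is the limit of the flow
of $u$ from time $t$ to time $t'\to\infty$, and it pushes $b(t)$ forward to $B$.
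In this sense the topology of the magnetic lines survives in the limit. In
particular $\xi$ is determined by $u$.

\begin{thm}\label{T1}
Let $\ell>3/2$, let $B\in H^\ell$ solve \eqref{MHS}, and let $0<\theta<1/2$. There
are $\varepsilon,C>0$ with the following property. For every
$y\in H^{\ell-1}_\sigma$ with $\|y\|_{H^{\ell-1}}\le\varepsilon$ there is a global
solution of \eqref{MHD} with $u^{\rm in}=y$, generated by a displacement $\xi$,
such that $b(t)\to B$ in $H^\ell$ and, for all $t\ge0$,
\begin{equation}\label{rate1}
\|u\|_{H^{\ell-1}}+\|b-B\|_{H^{\ell-1}}+\|b\circ\eta-B\|_{H^\ell}
+\|\xi\|_{H^{\ell+1}}\le Ce^{-\theta t}\|y\|_{H^{\ell-1}}.
\end{equation}
If $B\in H^{\ell+1}$, the same bound holds for $\|b-B\|_{H^\ell}$.
\end{thm}

Thus $B$ need not be small, or linearly stable, and the regularity conjectured in
\cite{CL} suffices, even with $\delta=0$. With $\ell+1$ in place of $\ell$ we
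obtain \eqref{CLrate} for every $B\in H^{\ell+1}$. For large $B$ one cannot take
$\theta>1/2$, and for rough $B$ the norm $\|b-B\|_{H^\ell}$ need not decay
exponentially along a relaxing solution. See Remarks \ref{Rhalf} and
\ref{Rrough}.

We next describe all the solutions that relax at a given rate. The linearised
equation for the displacement is
\begin{equation}\label{lin}
\zeta_{tt}=\Delta\zeta_t+F\zeta,\qquad\dive\zeta=0,\qquad
F\zeta:=\PP\big(\partial_B^2\zeta+(\nabla\zeta)^{\top}\nabla P\big).
\end{equation}
A weight is called \emph{admissible} if it has one of the forms
\[
w(t)=e^{\theta t}\quad(\theta>0),\qquad\qquad w(t)=(1+t)^M\quad(M\ge M_0),
\]
where $M_0$, defined in \eqref{M0}, depends only on $\ell$. In Section
\ref{Snot} we define a Banach space $\cX_w$ of displacements on
$[0,\infty)\times\T^3$. Its norm controls
$\sup_tw(t)(\|\xi\|_{H^{\ell+1}}+\|\xi_t\|_{H^{\ell-1}})$, together with the
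natural parabolic norms on unit time intervals. The solutions of \eqref{lin} in
$\cX_w$ form a closed subspace $\cK_w$.

\begin{thm}\label{T2}
Let $\ell>3/2$, let $B\in H^\ell$ solve \eqref{MHS}, and let $w$ be admissible.
There are neighbourhoods $\mathcal U,\mathcal V$ of $0$ in $\cX_w$ and a real
analytic diffeomorphism $\Theta:\mathcal U\to\mathcal V$, with
\begin{equation}\label{close}
\|\Theta(\xi)-\xi\|_{\cX_{w^{3/2}}}\le C\|\xi\|_{\cX_w}^2,
\end{equation}
such that the following holds for the analytic manifold
$\cM_w:=\Theta^{-1}(\cK_w\cap\mathcal V)$.
\begin{enumerate}
\item[(i)] A displacement $\xi\in\mathcal U$ generates a global solution if and
only if $\xi\in\cM_w$. In that case $b(t)\to B$ in $H^\ell$, and the left-hand side
of \eqref{rate1} is at most $C\|\xi\|_{\cX_w}/w(t)$. The same bound holds for
$\|u\|_{L^2(t,t+1;H^{\ell+1})}$ when $t\ge1$, and for $\|b-B\|_{H^\ell}$ when
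$B\in H^{\ell+1}$.
\item[(ii)] Let $(u,b)$ be any global solution such that $b(t)\to B$ in the sense
of distributions and
\begin{equation}\label{hyp}
\|u\|_{L^2(t,t+1;H^{\ell+1})}=
\begin{cases}
O(e^{-\theta t})&\text{if }w=e^{\theta t},\\
O(t^{-M'})\text{ for some }M'>M+1&\text{if }w=(1+t)^M.
\end{cases}
\end{equation}
Then $(u,b)(T+\cdot)$ is generated by an element of $\cM_w$ for all large $T$.
\end{enumerate}
\end{thm}

Condition \eqref{hyp} holds whenever $\|u\|_{H^\ell}+\|b-B\|_{H^\ell}$ obeys the
same bound. This follows from the $H^\ell$ energy estimate for
$\partial_tu-\Delta u=\PP\dive(b\otimes b-B\otimes B-u\otimes u)$. So the single
manifold $\cM_{(1+t)^{M_0}}$ eventually contains every solution that converges
exponentially, at any rate, and every solution that converges like $t^{-M'}$ with
$M'>M_0+1$.

\begin{thm}\label{T3}
Let $\ell>3/2$ and let $B\in H^\ell$ be a non-zero solution of \eqref{MHS}.
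\begin{enumerate}
\item[(i)] If $w=e^{\theta t}$ with $0<\theta<\|B\|_{L^\infty}^2$, there are
arbitrarily small $\xi\in\cM_w$ with
\[
\limsup_{t\to\infty}\,t^{-1}\log\|u(t)\|_{L^2}=-\theta .
\]
\item[(ii)] If $w=(1+t)^M$ with $M\ge M_0$, there are arbitrarily small
$\xi\in\cM_w$ with
\[
\limsup_{t\to\infty}\,t^{M'}\|u\|_{L^2(t,t+1;H^{\ell+1})}=\infty
\qquad\text{for all }M'>M+1.
\]
\end{enumerate}
In {\rm(ii)}, and in {\rm(i)} when $\theta<1/2$, one can also prescribe
$u^{\rm in}$ to be any sufficiently small element of $H^{\ell-1}_\sigma$.
\end{thm}

Choosing $u^{\rm in}=0$ and $\theta<\min\{1/4,\|B\|^2_{L^\infty}\}$ gives the
following.

\begin{cor}\label{Cor}
Every non-zero solution $B\in H^\ell$ of \eqref{MHS} is the limit of
non-stationary solutions of \eqref{MHD} that start from rest, arbitrarily close
to $(0,B)$, relax exponentially and preserve the magnetic topology in the limit.
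They can be chosen so that $\|u(t)\|_{L^2}\ne O(e^{-t/4})$. Hence, for $B\ne0$, the
family of \cite{CL} is not the whole stable manifold, even up to translations in
time.
\end{cor}

This is the scenario proposed by Moffatt, and it applies without rescaling to the
knotted Beltrami fields of \cite{EPT}. For $B=0$, formula \eqref{gen} gives
$b=0$, and $\cM_w$ consists of Navier--Stokes solutions. Removing the smallness of
$y$ from Theorem \ref{T1} would thus imply global regularity for the periodic
Navier--Stokes equations.

One would like to drop the rate altogether. Let $W^s(B)$ be the set of data whose
solution is global and tends to $(0,B)$ in $H^{\ell-1}\times H^\ell$. The natural
statement, that $W^s(B)$ is a submanifold of the phase space, is false.

\begin{thm}\label{T4}
There are smooth solutions $B$ of \eqref{MHS}, as small as we like, such that for
every $\ell>3/2$ the set $W^s(B)$ is not locally closed at $(0,B)$ in
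$H^{\ell-1}\times H^\ell$. In particular, no chart of the phase space around
$(0,B)$ maps it to a closed subspace.
\end{thm}

Two points are left open. We do not classify the solutions that converge too
slowly for \eqref{hyp} to hold, and our value of $M_0$ is not optimised. We also
do not decide the endpoint $\theta=1/2$ in Theorem \ref{T1}.

\subsection{Strategy of the proof}
We label each particle by its position at $t=\infty$. In these coordinates
\eqref{MHD} is a polynomial equation for $\xi$ that loses no derivatives, so no
normal form is required. Lagrangian coordinates are a standard tool for
\eqref{MHD} \cite{LXZ,AZ}, and they were used to construct invariant manifolds in
\cite{LZ,CL}. We treat the volume constraint as in \cite{DM}.

The difficulty is that the spectrum of \eqref{lin} contains the whole interval
$[-\|B\|_{L^\infty}^2,0]$. There is no gap at which to split it. However, if $\xi$
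decays like $1/w$, the nonlinearity decays like $1/w^2$. A splitting into two
\emph{overlapping} parts is therefore enough.

To construct one we use the symmetry of $F$, which is the force operator of
\cite{BFKK}. It implies that the resolvent grows at most polynomially as one
approaches the real axis along almost every vertical line. We then integrate
across the spectrum on two such lines. That slow growth of the resolvent can
replace a gap is a classical idea in operator theory \cite{LM}. The positivity
which lets us prescribe the velocity is of the kind familiar for damped operator
pencils \cite{La}.

Theorem \ref{T3} follows from wave packets and the uniform boundedness principle.
Theorem \ref{T4} uses $2\frac12$-dimensional solutions, in the spirit of
\cite{BFV,MN}, for which the equations are exactly linear.

\section{Notations}\label{Snot}

The torus carries its normalised measure, $|D|=(-\Delta)^{1/2}$, and
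$(\nabla\xi)_{ij}=\partial_j\xi_i$. Repeated indices are summed. We take $\PP$ to
be the projector onto \emph{zero-average} divergence-free fields, and we put
$\QQ=\nabla\Delta^{-1}\dive$. On $H^r_\sigma$ we use the norm
$\||D|^r\cdot\|_{L^2}$. The $L^2$ pairing $\langle\cdot,\cdot\rangle$ is linear in
its first argument. Constants may depend on $B$, $\ell$ and $w$. We recall that
\begin{equation}\label{prod}
\|fg\|_{H^r}\le C\|f\|_{H^\ell}\|g\|_{H^r},\qquad 0\le r\le\ell .
\end{equation}
In particular $P=\Delta^{-1}\dive\dive(B\otimes B)\in H^\ell$.

\subsection{Diffeomorphisms}
Let $\mathcal D$ be the set of $C^1$ diffeomorphisms $\id+\xi$ of $\T^3$ with
$\xi\in H^{\ell+1}$. We use the following known facts.

\begin{lem}[\cite{IKT,BV}]\label{Lcomp}
The set $\mathcal D$ is open and is a topological group for the $H^{\ell+1}$
topology. For $0\le r\le\ell+1$, composition is continuous from
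$H^r\times\mathcal D$ to $H^r$. If $I$ is a compact interval, every
$u\in L^1(I;H^{\ell+1})$ has a flow in $C(I;\mathcal D)$, which depends
continuously on $u$.
\end{lem}

By continuity at $(0,\id)$ and linearity, there are $\delta_0,C_0>0$ such that
$\|\xi\|_{H^{\ell+1}}\le\delta_0$ implies $\eta=\id+\xi\in\mathcal D$ and
\begin{equation}\label{comp}
\|f\circ\eta^{\pm1}\|_{H^r}\le C_0\|f\|_{H^r},\qquad r=\ell-1,\ \ell,\ \ell+1 .
\end{equation}

\subsection{Space-time norms}
As in \cite{ChL}, we take the norm in time before summing over frequencies. For a
function $g$ on $(0,1)$ let $|g|_*=\|g\|_{L^1}+\|\sqrt t\,g\|_{L^2}$. On
$[0,1]\times\T^3$ define
\[
\|f\|_{\cF^r}^2=\sum_{k\in\Z^3}\langle k\rangle^{2r}|\hat f(\cdot,k)|_*^2,\qquad
\|f\|_{\cC^r}^2=\sum_{k\in\Z^3}\langle k\rangle^{2r}\|\hat f(\cdot,k)\|_{C[0,1]}^2 .
\]
Then
\begin{equation}\label{emb}
\begin{gathered}
H^1(0,1;H^r)\subset\cC^r\subset C([0,1];H^r)\subset L^2(0,1;H^r)\subset\cF^r,\\
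\cF^{\ell+1}\subset L^1(0,1;W^{1,\infty})\cap L^2((0,1),t\de t;H^{\ell+1}).
\end{gathered}
\end{equation}
Apply \eqref{prod} to the functions whose Fourier coefficients are the time norms
above. This shows that, for $0\le r\le\ell$, the products
\begin{equation}\label{prod2}
\cC^\ell\cdot\cC^r\subset\cC^r,\qquad\cC^\ell\cdot\cF^r\subset\cF^r,\qquad
\cF^\ell\cdot\cC^r\subset\cF^r
\end{equation}
are continuous. Let $\cE$ be the Banach space of zero-average fields with finite
norm
\[
\|\xi\|_\cE=\|\xi\|_{\cC^{\ell+1}}+\|\xi_t\|_{\cC^{\ell-1}}
+\|\xi_t\|_{\cF^{\ell+1}}+\|\xi_{tt}\|_{\cF^{\ell-1}} .
\]
For a weight $w$, the spaces $\cX_w$ and $\cY_w$ consist of the fields on
$[0,\infty)\times\T^3$ with finite norms
\[
\|\xi\|_{\cX_w}=\sup_{t\ge0}w(t)\|\xi(t+\cdot)\|_\cE,\qquad
\|f\|_{\cY_w}=\sup_{t\ge0}w(t)\|f(t+\cdot)\|_{\cF^{\ell-1}},
\]
where in $\cY_w$ we also require $f=\PP f$.

\section{The Lagrangian equation}

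Let $\eta=\id+\xi$ and let $A$ be the adjugate matrix of $\nabla\eta$. It is a
quadratic polynomial in $\nabla\xi$, and it equals $(\nabla\eta)^{-1}$ when
$\det\nabla\eta=1$. We recall that $\partial_jA_{ji}=0$, $\int A=I$ and
$\int\det\nabla\eta=1$. Put
\[
E=\xi_{tt}-\partial_j\big((AA^\top)_{jk}\partial_k\xi_t\big)-\partial_B^2\xi-\nabla P,
\qquad \partial_B^2\xi=\partial_j(B_jB_k\partial_k\xi).
\]

\begin{lem}\label{Llag}
Suppose that $\xi(t+\cdot)\in\cE$ and $\|\xi(t)\|_{H^{\ell+1}}\le\delta_0$ for all
$t\ge0$. Then $\xi$ generates a global solution if and only if
\begin{equation}\label{lag}
\det\nabla\eta=1,\qquad\PP\big((\nabla\eta)^\top E\big)=0 .
\end{equation}
\end{lem}

\begin{proof}
Assume $\det\nabla\eta=1$ and define $(u,b)$ by \eqref{gen}. This pair has the
regularity \eqref{class}, by \eqref{emb} and Lemma \ref{Lcomp}. We have
$(\partial_if)\circ\eta=\partial_j(A_{ji}\,f\circ\eta)$. Hence
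\[
(\dive u)\circ\eta=\dive(A\xi_t)=\partial_t\det\nabla\eta=0,\qquad
(\dive b)\circ\eta=\dive B=0.
\]
The identity $\partial_t(b\circ\eta)=\partial_B\xi_t=((b\cdot\nabla)u)\circ\eta$ is
the induction equation. Moreover
$((b\cdot\nabla)b)\circ\eta=\partial_B^2\eta=\nabla P+\partial_B^2\xi$, so that
\[
E=\big(\partial_tu+(u\cdot\nabla)u-\Delta u-(b\cdot\nabla)b\big)\circ\eta .
\]
The momentum equation therefore holds if and only if $(\nabla\eta)^\top E$ is a
gradient. The second condition in \eqref{lag} says that
$(\nabla\eta)^\top E=\nabla p+c$ for a constant vector $c$, that is,
$E=A^\top(\nabla p+c)$. Both $E$ and $A^\top\nabla p$ have zero average, and
$\int A=I$. Hence $c=0$.
\end{proof}

We now separate the linear part of \eqref{lag}. With $F$ as in \eqref{lin}, set
\begin{align*}
\cL\xi&=\PP(\xi_{tt}-\Delta\xi_t)-F\xi,\\
\cG(\xi)&=\nabla\Delta^{-1}(\det\nabla\eta-1-\dive\xi),\\
\cN_0(\xi)&=\PP\Big[(\nabla\eta)^\top\partial_j\big((AA^\top-I)_{jk}\partial_k\xi_t\big)
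-(\nabla\xi)^\top(\xi_{tt}-\Delta\xi_t-\partial_B^2\xi)\Big],\\
\cN(\xi)&=\cN_0(\xi)-F\cG(\xi).
\end{align*}
Expanding, and using $\cL\cG(\xi)=-F\cG(\xi)$, we find
\begin{equation}\label{split}
\begin{aligned}
\PP\big((\nabla\eta)^\top E\big)&=\cL\xi-\cN_0(\xi)=\cL\big(\xi+\cG(\xi)\big)-\cN(\xi),\\
\nabla\Delta^{-1}(\det\nabla\eta-1)&=\QQ\big(\xi+\cG(\xi)\big).
\end{aligned}
\end{equation}

\section{Preliminary estimates}

\subsection{Linear estimates}
By \eqref{prod}, $F$ is bounded from $H^{\ell+1}$ to $H^{\ell-1}_\sigma$. On
divergence-free fields it has the divergence form
\begin{equation}\label{Fdiv}
F\omega=\PP\,\partial_j\big(B_j\partial_B\omega+P\nabla\omega_j\big).
\end{equation}
Hence it is also bounded from $H^1_\sigma$ to $H^{-1}_\sigma$, and the form
\[
\langle F\omega,\omega'\rangle=-\int\big(\partial_B\omega\cdot\overline{\partial_B\omega'}
+P\,\partial_i\omega_j\,\overline{\partial_j\omega'_i}\big)
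\]
is Hermitian. Let $\gamma=\min\{1,(\ell-3/2)/2\}$.

\begin{lem}\label{Lcomm}
For $\omega\in H^{\ell+1}_\sigma$ we have
$\|[|D|^\ell,F]\omega\|_{H^{-1}}\le C\|\omega\|_{H^{\ell+1-\gamma}}$.
\end{lem}

\begin{proof}
For $k,k'\in\Z^3$ we have
$\big||k|^\ell-|k'|^\ell\big|\le C(|k-k'|^\ell+|k-k'|^\gamma|k'|^{\ell-\gamma})$.
Since $\ell-\gamma>3/2$, Young's inequality gives
\[
\|[|D|^\ell,a]g\|_{L^2}\lesssim\|a\|_{H^\ell}\sum_k|\hat g(k)|
+\|g\|_{H^{\ell-\gamma}}\sum_k|k|^\gamma|\hat a(k)|
\lesssim\|a\|_{H^\ell}\|g\|_{H^{\ell-\gamma}} .
\]
We apply this to the coefficients $a=B_jB_k$ and $a=P$ in \eqref{Fdiv}.
\end{proof}

For $r\in\{0,\ell\}$ let $Z^r=H^{r+1}_\sigma\times H^{r-1}_\sigma$, and write
$Z=Z^\ell$. Equation \eqref{lin} reads $z'=\cA z$ for $z=(\zeta,\zeta_t)$, where
\[
\cA(\omega,v)=(v,\Delta v+F\omega),\qquad D(\cA)=H^{r+1}_\sigma\times H^{r+1}_\sigma .
\]
In the variables $(\omega-\Delta^{-1}v,v)$, the operator $\cA$ is a bounded
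perturbation of the non-positive self-adjoint operator
$\operatorname{diag}(0,\Delta)$. So it generates an analytic semigroup on $Z^r$.
After complexification there is also $\rho>1$ such that
$R(\lambda)=(\lambda-\cA)^{-1}$ exists and is uniformly bounded outside the
half-strip
\[
\Omega=\{\re\lambda<\rho,\ |\im\lambda|<\rho\},
\]
and
\begin{equation}\label{semi}
e^{t\cA}=\frac1{2\pi i}\int_{\partial\Omega}e^{t\lambda}R(\lambda)\de\lambda,\qquad t>0 .
\end{equation}
All boundaries are positively oriented.

\begin{lem}\label{Lloc}
Let $z\in Z$ and $f=\PP f\in\cF^{\ell-1}$. There is a unique solution of
$\cL\omega=f$ with $(\omega,\omega_t)\in C([0,1];Z)$ and $(\omega,\omega_t)(0)=z$.
It satisfies $\|\omega\|_\cE\le C(\|z\|_Z+\|f\|_{\cF^{\ell-1}})$.
\end{lem}

\begin{proof}
Suppose first that $F=0$. Each Fourier coefficient $v$ of $\omega_t$ solves
$v'+\kappa v=g$, with $\kappa=|k|^2\ge1$ and $g=\hat f(\cdot,k)$. Therefore
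$\|v\|_{L^\infty}$ and $\kappa\|v\|_{L^1}$ are at most $|v(0)|+\|g\|_{L^1}$.
Testing the equation with $t\bar v$ gives
\[
\kappa^2\|\sqrt t\,v\|_{L^2}^2\le\kappa\|v\|_{L^2}^2+\|\sqrt t\,g\|_{L^2}^2
\le(|v(0)|+\|g\|_{L^1})^2+\|\sqrt t\,g\|_{L^2}^2 .
\]
The equation then bounds $|v'|_*$, and summing over $k$ proves the estimate.

In general we treat $F\omega$ as a source. By \eqref{emb},
\[
\|\mathbf 1_{[0,t]}F\omega\|_{\cF^{\ell-1}}^2\le C\int_0^t\|\omega(s)\|_{H^{\ell+1}}^2\de s .
\]
Thus the Picard iteration is of Volterra type and converges. Gronwall's lemma
gives uniqueness and the bound.
\end{proof}

Consequently the map $\zeta\mapsto(\zeta,\zeta_t)(0)$ identifies $\cK_w$, with
equivalent norms, with the space of those $z\in Z$ for which
\begin{equation}\label{Knorm}
\|z\|_w:=\sup_{t\ge0}w(t)\|e^{t\cA}z\|_Z<\infty .
\end{equation}

\subsection{Nonlinear estimates}

\begin{lem}\label{Lnon}
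The maps $\cG:\cX_w\to\cX_{w^2}$ and $\cN:\cX_w\to\cY_{w^2}$ are continuous
polynomials without constant or linear terms.
\end{lem}

\begin{proof}
These maps are local in time and $w\ge1$. It is therefore enough to prove the same
for $\cG:\cE\to\cE$ and $\cN:\cE\to\cF^{\ell-1}$. We use \eqref{prod2}. Since
$\nabla\xi,A\in\cC^\ell$, we have $\cG(\xi)\in\cC^{\ell+1}$. Next,
\begin{equation}\label{Gt}
\begin{aligned}
\partial_t\cG(\xi)&=\nabla\Delta^{-1}\operatorname{tr}\big((A-I)\nabla\xi_t\big)
=\QQ\big((A-I)\xi_t\big),\\
\partial_t^2\cG(\xi)&=\QQ\big((A-I)\xi_{tt}+A_t\xi_t\big).
\end{aligned}
\end{equation}
The two expressions for $\partial_t\cG$ place it in $\cF^{\ell+1}$ and in
$\cC^{\ell-1}$, respectively. As $A_t\in\cF^\ell$, we get
$\partial_t^2\cG\in\cF^{\ell-1}$.

In $\cN_0$, the field $(AA^\top-I)\nabla\xi_t$ lies in $\cF^\ell$. The fields
$\xi_{tt}$, $\Delta\xi_t$ and $\partial_B^2\xi$ lie in $\cF^{\ell-1}$, and
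$\cF^{\ell-1}$ is stable under multiplication by $\cC^\ell$. Finally
$F\cG(\xi)\in C([0,1];H^{\ell-1})$. All these estimates are multilinear, of degree
at least two in $\xi$.
\end{proof}

\subsection{Flow estimates}

\begin{lem}\label{Lflow}
Let $(u,b)$ be a global solution such that $b(t)\to B$ in the sense of
distributions and
\[
m(t):=\sum_{n\ge0}\|u\|_{L^2(t+n,t+n+1;H^{\ell+1})}<\infty\qquad(t\ge1).
\]
For large $t$ the solution is generated by a displacement $\xi$ with
$\|\xi(t+\cdot)\|_\cE\le Cm(t)$.
\end{lem}

\begin{proof}
The average of $u$ is conserved, so it vanishes. Reparametrise $[T,\infty]$ as a
compact interval and apply Lemma \ref{Lcomp}. For large $T$ we obtain a volume
preserving flow $\eta=\id+\xi$ with
\[
\xi(t)=-\int_t^\infty u(s)\circ\eta(s)\de s,\qquad\|\xi(t)\|_{H^{\ell+1}}\le\delta_0 .
\]
This $\xi$ has zero average. On $I=(t,t+1)$, \eqref{comp} gives
\[
\|\xi\|_{L^\infty(I;H^{\ell+1})}+\|\xi_t\|_{L^2(I;H^{\ell+1})}\le Cm(t).
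\]
By the induction equation, $(\nabla\eta)^{-1}(b\circ\eta)$ does not depend on $t$.
Letting $t\to\infty$, we see that it equals $B$. Thus $\xi$ generates $(u,b)$.

Since $\xi_{tt}=(\partial_tu+(u\cdot\nabla)u)\circ\eta$, the quantity
$X=\|\xi_{tt}\|_{L^2(I;H^{\ell-1})}$ is finite by \eqref{class}. By \eqref{emb},
$\|\xi(t+\cdot)\|_\cE\le C(m(t)+X)$. Lemma \ref{Llag} and \eqref{split} give
\[
\xi_{tt}=\PP\Delta\xi_t+F\xi+\cN_0(\xi)-\partial_t^2\cG(\xi).
\]
Using \eqref{prod} and \eqref{Gt} we deduce $X\le Cm(t)+Cm(t)(m(t)+X)$. As
$m(t)\to0$, this yields $X\le Cm(t)$ for large $t$.
\end{proof}

\section{Stable manifold analysis}

\subsection{Resolvent bounds}
Let $\cT(\lambda)=\lambda^2-\lambda\Delta-F$. The resolvent exists on $Z^r$ exactly
when $\cT(\lambda):H^{r+1}_\sigma\to H^{r-1}_\sigma$ is invertible, and then
\begin{equation}\label{res}
R(\lambda)(f,g)=(\omega,\lambda\omega-f),\qquad
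\omega=\cT(\lambda)^{-1}\big(g+(\lambda-\Delta)f\big).
\end{equation}
Since $F$ is Hermitian, for $\lambda=a+i\nu$ we have
\begin{equation}\label{imag}
\im\langle\cT(\lambda)\omega,\omega\rangle
=\nu\big(2a\|\omega\|_{L^2}^2+\|\nabla\omega\|_{L^2}^2\big).
\end{equation}
Define
\begin{equation}\label{M0}
N=\lceil2+2\ell/\gamma\rceil,\qquad M_0=4N+2 .
\end{equation}
We call $a\in\R$ \emph{regular} if, for $r=0$ and $r=\ell$,
\begin{equation}\label{reg}
\|\cT(a+i\nu)^{-1}\|_{H^{r-1}_\sigma\to H^{r+1}_\sigma}\le C_a|\nu|^{-N},
\qquad0<|\nu|\le\rho .
\end{equation}
By \eqref{res}, the same bound then holds for $R(a+i\nu)$ on $Z^r$.

\begin{prop}\label{Preg}
Every $a>-1/2$ is regular, with $C_a$ bounded for $a\in[-1/4,0]$. Almost every
$a\in\R$ is regular.
\end{prop}

\begin{proof}
\emph{Step 1. Reduction to $r=0$.} Suppose that
$\cT=\cT(\lambda):H^1_\sigma\to H^{-1}_\sigma$ has an inverse of norm at most
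$\kappa$, where $\kappa\ge1$. Apply this bound to $|D|^\ell\omega$. By Lemma
\ref{Lcomm} and interpolation,
\[
\|\omega\|_{H^{\ell+1}}\le\kappa\|\cT\omega\|_{H^{\ell-1}}
+C\kappa\|\omega\|_{H^{\ell+1}}^{1-\gamma/\ell}\|\omega\|_{H^1}^{\gamma/\ell}.
\]
Young's inequality and $\|\omega\|_{H^1}\le\kappa\|\cT\omega\|_{H^{-1}}$ give
\[
\|\omega\|_{H^{\ell+1}}\le C\kappa^{1+\ell/\gamma}\|\cT\omega\|_{H^{\ell-1}} .
\]
By Lemma \ref{Lcomm} again, $|D|^\ell\cT|D|^{-\ell}$ is a compact perturbation of
$\cT:H^1_\sigma\to H^{-1}_\sigma$. So $\cT:H^{\ell+1}_\sigma\to H^{\ell-1}_\sigma$
has index zero, and it is invertible. It is thus enough to prove that
$\|\cT(a+i\nu)^{-1}\|_{H^{-1}\to H^1}\le C_a\nu^{-2}$. By conjugation we may take
$\nu>0$.

\emph{Step 2. The case $a>-1/2$.} By \eqref{imag}, the Poincar\'e inequality and
the Lax--Milgram lemma,
\begin{equation}\label{easy}
\|\cT(a+i\nu)^{-1}\|_{H^{-1}\to H^1}\le\frac1{\nu\min\{1,1+2a\}},\qquad\nu>0 .
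\end{equation}

\emph{Step 3. Almost every $a$.} Fix $\Lambda\ge1$ and let
$Q=\{|a|<\Lambda,\ 0<\nu<2\rho\}$. Let $J$ be the projector of $L^2_\sigma$ onto
the frequencies $|k|^2\le4\Lambda$, and let
$\cT_1(\lambda)=\cT(\lambda)+2\Lambda\lambda J$. For $\lambda\in Q$, \eqref{imag}
gives
\[
\im\langle\cT_1\omega,\omega\rangle\ge\tfrac\nu2\|\nabla\omega\|_{L^2}^2,
\qquad\text{so}\qquad\|\cT_1^{-1}\|_{H^{-1}\to H^1}\le2/\nu .
\]
The matrix $G(\lambda)=J\cT_1^{-1}J$, acting on the range of $J$, is holomorphic in
$Q$ and satisfies $\im\langle Gf,f\rangle\le0$. Therefore $\|(G-i)^{-1}\|\le1$, and
\[
h(\lambda):=(G-i)^{-1}(I-2\Lambda\lambda G)
=(G-i)^{-1}-2\Lambda\lambda\big(I+i(G-i)^{-1}\big)
\]
is bounded and holomorphic in $Q$.

If $f=2\Lambda\lambda Gf$, then $\cT\cT_1^{-1}f=0$. By Step 2 this forces $f=0$
when $a>0$, so $\det h\not\equiv0$. A bounded holomorphic function that is not
identically zero has non-zero non-tangential boundary values almost everywhere
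\cite[Chapter 2]{Du}, and it has countably many zeros. Hence for almost every
$a\in(-\Lambda,\Lambda)$ we have $\inf_{0<\nu\le\rho}|\det h(a+i\nu)|>0$. On such a
segment $(I-2\Lambda\lambda G)^{-1}=h^{-1}(G-i)^{-1}$ is bounded, and
\[
\cT^{-1}=\cT_1^{-1}+2\Lambda\lambda\,\cT_1^{-1}J(I-2\Lambda\lambda G)^{-1}J\cT_1^{-1}
\]
has norm $O(\nu^{-2})$. Since $\Lambda$ is arbitrary, the proof is complete.
\end{proof}

\subsection{A dichotomy without a gap}
Let $a_1<a_2<0$ be regular. Put $q(x)=c\int_0^x(s(1-s))^{N-1}\de s$, with $c$ chosen
so that $q(1)=1$, and
\[
p_1(\lambda)=q\Big(\frac{\lambda-a_1}{a_2-a_1}\Big),\qquad p_2=1-p_1 .
\]
The polynomial $p_j$ vanishes to order $N$ at $a_j$. Hence $p_jR$ is bounded on the
segment $\Omega\cap\{\re\lambda=a_j\}$, even if this segment meets the spectrum.
Let $\Omega_j^\pm=\Omega\cap\{\pm(\re\lambda-a_j)>0\}$ and define
\[
S^\pm(t)=\sum_{j=1}^2\frac1{2\pi i}\int_{\partial\Omega_j^\pm}
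e^{t\lambda}p_j(\lambda)R(\lambda)\de\lambda,\qquad\Pi=S^+(0).
\]
Here $S^+(t)$ is defined for all $t\in\R$, and $S^-(t)$ for $t>0$. These operators
commute with the semigroup and preserve real fields. In general $\Pi$ is not a
projection.

\begin{prop}\label{Pdich}
On $Z^r$, $r\in\{0,\ell\}$, we have $e^{t\cA}S^+(s)=S^+(t+s)$ for $t\ge0$ and
$s\in\R$. Moreover, for some constant $K$,
\begin{equation}\label{dich}
\|e^{t\cA}(I-\Pi)\|\le Ke^{a_2t}\quad(t\ge0),\qquad
\|S^+(t)\|\le Ke^{a_1t}\quad(t\le0).
\end{equation}
If $a_1\ge-1/4$, one can take $K=C(a_2-a_1)^{-2N}$ with $C$ independent of $a_1$
and $a_2$.
\end{prop}

\begin{proof}
The function
\[
(e^{t\cA}-e^{t\lambda})R(\lambda)=-\int_0^te^{(t-\tau)\lambda}e^{\tau\cA}\de\tau
\]
is entire in $\lambda$, and $\partial\Omega_j^+$ is a closed contour. This proves
the first identity. In the sum $S^+(t)+S^-(t)$ the segments
$\re\lambda=a_j$ cancel. Since $p_1+p_2=1$, this sum equals $e^{t\cA}$ by
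\eqref{semi}. Hence $e^{t\cA}(I-\Pi)=S^-(t)$ for $t>0$.

On $\partial\Omega_j^+$ we have $|e^{t\lambda}|\le e^{a_1t}$ for $t\le0$. On
$\partial\Omega_j^-$ we have $|e^{t\lambda}|\le e^{a_2(t-1)}e^{\re\lambda}$ for
$t\ge1$. This proves \eqref{dich}, the range $0\le t\le1$ being covered by the
boundedness of $\Pi$. Finally, if $a_1\ge-1/4$, the constant in \eqref{reg} is
uniform and
\[
|p_j(\lambda)|\le C(a_2-a_1)^{-2N}|\lambda-a_j|^N(1+|\lambda|)^N. \qedhere
\]
\end{proof}

\subsection{The Lyapunov--Perron formula}

\begin{prop}\label{Pinv}
If $w$ is admissible, there is a bounded linear map
$\cR:\cY_{w^2}\to\cX_{w^{3/2}}$ with $\cL\cR f=f$ and $\dive\cR f=0$.
\end{prop}

\begin{proof}
Let $\|f\|_{\cY_{w^2}}\le1$. For each integer $m\ge1$, solve $\cL\omega=f$ on
$[m-1,m]$ with zero data, and let $g_m=(\omega,\omega_t)(m)$. By Lemma \ref{Lloc},
$\|g_m\|_Z\le Cw(m)^{-2}$. Let $\Pi_m$ and $S_m^+$ be the operators of Proposition
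\ref{Pdich} for a pair $(a_1,a_2)$ that may depend on $m$, and set
\begin{equation}\label{LP}
z_n=\sum_{1\le m\le n}e^{(n-m)\cA}(I-\Pi_m)g_m-\sum_{m>n}S_m^+(n-m)g_m,\qquad n\ge0 .
\end{equation}

If $w=e^{\theta t}$, we fix regular points $-2\theta<a_1<a_2<-3\theta/2$,
independent of $m$. Then \eqref{dich} gives
\[
\|z_n\|_Z\lesssim\sum_{m\le n}e^{a_2(n-m)-2\theta m}+\sum_{m>n}e^{a_1(n-m)-2\theta m}
\lesssim e^{a_2n}\le w(n)^{-3/2}.
\]
If $w=(1+t)^M$, we take $a_1=-1/(4m)$ and $a_2=-1/(8m)$, so that $K\le Cm^{2N}$.
Using $e^{-n/(8m)}\le C(m/n)^{2M}$ and $M\ge4N+2$, we obtain
\[
\|z_n\|_Z\lesssim\sum_{1\le m\le n}m^{2N-2M}e^{-n/(8m)}+\sum_{m>n}m^{2N-2M}
\lesssim(1+n)^{2N+1-2M}\le w(n)^{-3/2}.
\]

In both cases Proposition \ref{Pdich} shows that $z_{n+1}=e^{\cA}z_n+g_{n+1}$. So
the solution $\omega=:\cR f$ of $\cL\omega=f$ with datum $z_0$ satisfies
$(\omega,\omega_t)(n)=z_n$ for all $n$. Lemma \ref{Lloc}, applied on $[n,n+1]$ and
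then on $[t,t+1]$, gives $\|\omega\|_{\cX_{w^{3/2}}}\le C$.
\end{proof}

\subsection{Linear solutions with prescribed velocity}

\begin{prop}\label{Psec}
For $0<\theta_1<1/2$ there is a bounded linear map
$\Sigma:H^{\ell-1}_\sigma\to\cK_{e^{\theta_1t}}$ such that
$\partial_t(\Sigma y)(0)=y$.
\end{prop}

\begin{proof}
Choose $-1/2<a_1<a_2<-\theta_1$. For $g\in H^{\ell-1}_\sigma$, the point
$(I-\Pi)(\Delta^{-1}g,g)$ belongs to $\cK_{e^{\theta_1t}}$ by \eqref{dich}. It is
enough to show that its second component depends on $g$ through an isomorphism of
$H^{\ell-1}_\sigma$.

By \eqref{res}, the second component of $R(\lambda)(\Delta^{-1}g,g)$ is
$\lambda^2\cT(\lambda)^{-1}\Delta^{-1}g-\Delta^{-1}g$. The map in question is
therefore $I+W(-\Delta)^{-1}$, where
\[
W=\sum_{j=1}^2\frac1{2\pi i}\int_{\partial\Omega_j^+}
\lambda^2p_j(\lambda)\cT(\lambda)^{-1}\de\lambda .
\]
This operator is bounded from $H^{\ell-1}_\sigma$ to $H^{\ell+1}_\sigma$, so
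$W(-\Delta)^{-1}$ is compact on $H^{\ell-1}_\sigma$.

We claim that $\langle Wf,f\rangle\ge0$. The function
$\phi(\lambda)=\langle\cT(\lambda)^{-1}f,f\rangle$ is holomorphic for
$\re\lambda>-1/2$, $\im\lambda>0$, and there $\im\phi\le0$ by \eqref{imag}. Also
$\phi(\bar\lambda)=\overline{\phi(\lambda)}$. Let $\Gamma_j$ be the upper half of
$\partial\Omega_j^+$, which runs from $\rho$ to $a_j$. By dominated convergence,
which \eqref{easy} justifies, and by Cauchy's theorem,
\begin{align*}
\langle Wf,f\rangle&=\lim_{\epsilon\downarrow0}\frac1\pi\sum_{j=1}^2\im\int_{\Gamma_j}
\lambda^2p_j(\lambda)\phi(\lambda+i\epsilon)\de\lambda\\
&=-\lim_{\epsilon\downarrow0}\frac1\pi\int_{a_1}^\rho x^2\chi(x)\im\phi(x+i\epsilon)\de x .
\end{align*}
Here $\chi=p_1\ge0$ on $[a_1,a_2]$ and $\chi=1$ on $[a_2,\rho]$. This proves the
claim.

If $g+W(-\Delta)^{-1}g=0$, pairing with $(-\Delta)^{-1}g$ now gives $g=0$. The
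Fredholm alternative concludes the proof.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Define
\[
\Theta(\xi)=\xi+\cG(\xi)-\cR\cN(\xi).
\]
By Lemma \ref{Lnon} and Proposition \ref{Pinv}, $\Theta-\id$ is a continuous
polynomial from $\cX_w$ to $\cX_{w^{3/2}}\subset\cX_w$, without constant or linear
terms. The inverse function theorem gives $\mathcal U$ and $\mathcal V$, and
\eqref{close} holds. We choose $\mathcal U$ so small that
$\|\xi(t)\|_{H^{\ell+1}}\le\delta_0$ for $\xi\in\mathcal U$. By \eqref{split},
\[
\cL\Theta(\xi)=\PP\big((\nabla\eta)^\top E\big),\qquad
\QQ\Theta(\xi)=\nabla\Delta^{-1}(\det\nabla\eta-1).
\]
Since $\int\det\nabla\eta=1$, we see that $\Theta(\xi)\in\cK_w$ if and only if
\eqref{lag} holds. Lemma \ref{Llag} gives the equivalence in (i).

The bounds on $u$ follow from \eqref{gen}, \eqref{comp} and \eqref{emb}. For the
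magnetic field we have $b\circ\eta-B=\partial_B\xi$ and
\[
(b-B)\circ\eta=\partial_B\xi-\int_0^1\big((\nabla B)\circ(\id+s\xi)\big)\xi\de s .
\]
By \eqref{prod} and \eqref{comp}, this gives
$\|b-B\|_{H^{\ell-1}}\le C\|\xi\|_{H^{\ell+1}}$, and the same bound in $H^\ell$ if
$B\in H^{\ell+1}$. Lemma \ref{Lcomp} shows that
$b=(B+\partial_B\xi)\circ\eta^{-1}\to B$ in $H^\ell$ in any case.

For (ii), Lemma \ref{Lflow} and \eqref{hyp} give
$\|\xi(T+\cdot)\|_{\cX_w}=O(e^{-\theta T})$ in the exponential case, and
$\|\xi(T+\cdot)\|_{\cX_w}=O(T^{M+1-M'})$ in the polynomial case. So
$\xi(T+\cdot)\in\mathcal U$ for large $T$, and (i) applies.
\end{proof}

Theorem \ref{T1} is the case $\zeta=0$ of the next proposition, combined with
Theorem \ref{T2}(i).

\begin{prop}\label{Pvel}
Let $w$ be admissible with $w(t)=O(e^{\theta t})$, let $\theta<\theta_1<1/2$, and
let $\Sigma$ be as in Proposition \ref{Psec}. Let $y\in H^{\ell-1}_\sigma$, and let
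$\zeta\in\cK_w$ satisfy $\zeta_t(0)=0$. If
$\delta=\|y\|_{H^{\ell-1}}+\|\zeta\|_{\cX_w}$ is small enough, there is
$g\in H^{\ell-1}_\sigma$ such that $\xi=\Theta^{-1}(\zeta+\Sigma g)$ generates a
solution with $u^{\rm in}=y$, and $\|\xi\|_{\cX_w}\le C\delta$.
\end{prop}

\begin{proof}
For $\xi=\Theta^{-1}(\zeta+\Sigma g)$ we have $\PP\xi_t(0)=g+h(g)$. On the ball
$\|g\|_{H^{\ell-1}}\le2C_0\delta$, the map $h$ has size $O(\delta^2)$ and Lipschitz
constant $O(\delta)$, because $\Theta^{-1}-\id$ is analytic and vanishes to second
order. By the contraction principle, each $g'$ in the closed ball $\mathcal B$ of
radius $C_0\delta$ in $H^{\ell-1}_\sigma$ determines a displacement
$\xi[g']\in\cM_w$ of this form with $\PP\partial_t\xi[g'](0)=g'$. It depends
continuously on $g'$ and has norm $O(\delta)$.

Consider the map
\[
g'\longmapsto\PP\big(y\circ(\id+\xi[g'](0))\big).
\]
It is continuous by Lemma \ref{Lcomp}, and by \eqref{comp} it sends $\mathcal B$
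into itself, provided $C_0$ was chosen large enough. Its image is relatively
compact. Indeed, write $y=y_1+y_2$ with $y_1$ smooth and $y_2$ arbitrarily small.
By \eqref{comp}, the contribution of $y_1$ is bounded in $H^{\ell+1}$, and that of
$y_2$ is uniformly small in $H^{\ell-1}$. Schauder's theorem gives a fixed point.

For the corresponding $\xi$, put $d=\xi_t(0)-y\circ\eta(0)$. Then $\PP d=0$. Since
$\eta(0)$ preserves volume, $d$ has zero average and $\dive(A(0)d)=0$. Hence
$d=\QQ((I-A(0))d)$. As $\|I-A(0)\|_{L^\infty}=O(\delta)$, we conclude that $d=0$,
that is, $u^{\rm in}=y$.
\end{proof}

\begin{rem}\label{Rhalf}
Theorem \ref{T1} fails for $B=e_1$ and any $\theta>1/2$. Suppose that \eqref{rate1}
holds for $y=\epsilon\cos x_1\,e_2$. The Fourier coefficients $\alpha,\beta$ of
$u_2,b_2$ at the frequency $e_1$ satisfy
\[
\alpha'=-\alpha+i\beta+O(\epsilon^2e^{-2\theta t}),\qquad
\beta'=i\alpha+O(\epsilon^2e^{-2\theta t}).
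\]
The linear part has two distinct eigenvalues with real part $-1/2$, while $\alpha$
and $\beta$ are $O(e^{-\theta t})$. Integrating from infinity gives
$\alpha(0)=O(\epsilon^2)$. But $\alpha(0)=\epsilon/2$.
\end{rem}

\begin{rem}\label{Rrough}
Let $B=g(x_1)e_3$ with $g(x)=\sum_{j\ge1}j^{-1}2^{-j\ell}\cos(2^jx)\in H^\ell$. The
displacement $\xi=-\epsilon e^{-t}\sin x_2\,e_1$ generates the solution
\[
u=\epsilon e^{-t}\sin x_2\,e_1,\qquad b=g(x_1+\epsilon e^{-t}\sin x_2)e_3 .
\]
For large $t$, the terms with $2^j\epsilon e^{-t}\ge1$ give
$\|b-B\|_{H^\ell}^2\ge c/t$. So the bound on $\|b-B\|_{H^\ell}$ in Theorem
\ref{T2}(i) does require some extra regularity of $B$.
\end{rem}

\section{Proof of Theorem \ref{T3}}

We first show that the spectrum of $\cA$ contains $[-\|B\|_{L^\infty}^2,0]$.

\begin{lem}\label{Lpack}
If $0\le\mu\le\|B\|_{L^\infty}^2$, there are $z_j\in D(\cA)$ with $\|z_j\|_Z=1$ and
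$\|(\cA+\mu)z_j\|_Z\to0$.
\end{lem}

\begin{proof}
Choose $x_0\in\T^3$ and orthogonal unit vectors $n,e$ with
$(B(x_0)\cdot n)^2=\mu$. Choose $k_j\in\Z^3$ with $|k_j|\to\infty$ and
$k_j/|k_j|\to n$. Let $\mathsf m$ be a bounded symbol, homogeneous of degree zero
and continuous at $n$. By dominated convergence, for every $g\in L^2$,
\[
\mathsf m(D)(ge^{ik_j\cdot x})=\mathsf m(n)ge^{ik_j\cdot x}+o(1)\quad\text{in }L^2 .
\]
Take $\varphi$ smooth with $\|\varphi\|_{L^2}=1$, and let
$\psi_j=|k_j|^{-1}\PP(\varphi e^{ik_j\cdot x}e)$. Then $\psi_j\to0$ in $L^2$, and
$\nabla\psi_j=i\varphi e^{ik_j\cdot x}e\otimes n+o(1)$ in $L^2$. By \eqref{Fdiv},
\[
|D|^{-1}\cT(-\mu)\psi_j=\big((B\cdot n)^2-\mu\big)\varphi e^{ik_j\cdot x}e+o(1)
\quad\text{in }L^2,
\]
where the term containing $P$ drops out because $e\cdot n=0$.

Now shrink the support of $\varphi$ to $x_0$ and pass to a diagonal sequence. Since
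$B$ is continuous, we obtain $\psi_j$ with $\|\psi_j\|_{H^1}\to1$,
$\|\psi_j\|_{L^2}\to0$ and $\cT(-\mu)\psi_j\to0$ in $H^{-1}$. Put
$\omega_j=|D|^{-\ell}\psi_j$. Lemma \ref{Lcomm} gives $\cT(-\mu)\omega_j\to0$ in
$H^{\ell-1}$. As $(\cA+\mu)(\omega_j,-\mu\omega_j)=(0,-\cT(-\mu)\omega_j)$, it
remains only to normalise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In the polynomial case we put $\theta=0$.

\emph{Step 1. A linear solution that decays no faster than $1/w$.} Let $T$ be so
large that $\mu=\theta+1/T\le\|B\|_{L^\infty}^2$. Take $z_j$ from Lemma
\ref{Lpack}, and choose regular points $-\mu<a_1<a_2<-\theta$. We have
\[
R(\lambda)z_j=(\lambda+\mu)^{-1}\big(z_j+R(\lambda)(\cA+\mu)z_j\big),
\]
and $-\mu$ lies outside the contours that define $\Pi$. Hence $\Pi z_j\to0$.

Let $\tilde z_j=(I-\Pi)z_j$. By Duhamel's formula,
$\|e^{t\cA}\tilde z_j\|_Z\to e^{-\mu t}$ locally uniformly in $t$. By \eqref{dich},
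$w(t)\|e^{t\cA}\tilde z_j\|_Z\to0$ as $t\to\infty$, uniformly in $j$. In the
notation \eqref{Knorm}, it follows that
\[
\lim_j\|\tilde z_j\|_w=\sup_{t\ge0}w(t)e^{-\mu t}\le Cw(T)e^{-\mu T}
=C\lim_jw(T)\|e^{T\cA}\tilde z_j\|_Z,
\]
with $C$ independent of $T$. So the operators $w(T)e^{T\cA}:\cK_w\to Z$ have norms
bounded away from zero. By the uniform boundedness principle there is
$\zeta\in\cK_w$ such that
\begin{equation}\label{slow}
\limsup_{t\to\infty}\,w(t)\log t\,\|(\zeta,\zeta_t)(t)\|_Z=\infty .
\end{equation}
Taking the real or the imaginary part and rescaling, we may assume that $\zeta$ is
real and as small as we wish.

\emph{Step 2. The nonlinear solution.} If $\theta\ge1/2$, let
$\xi=\Theta^{-1}(\zeta)$. If $\theta<1/2$, fix $\theta_1\in(\theta,1/2)$ and replace
$\zeta$ by $\zeta-\Sigma\zeta_t(0)$, which does not affect \eqref{slow}. Then let
$\xi=\Theta^{-1}(\zeta+\Sigma g)$ be given by Proposition \ref{Pvel}, with the
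desired initial velocity. In either case \eqref{close} gives
\begin{equation}\label{diff}
\|(\xi-\zeta)(t+\cdot)\|_\cE=
\begin{cases}
O(e^{-(\theta+\epsilon)t})\text{ for some }\epsilon>0&\text{if }w=e^{\theta t},\\
O(t^{-3M/2})&\text{if }w=(1+t)^M.
\end{cases}
\end{equation}

\emph{Step 3. Proof of {\rm(ii)}.} Suppose that
$\|u\|_{L^2(t,t+1;H^{\ell+1})}=O(t^{-M'})$ for some $M'>M+1$. Since $\xi$ is
determined by $u$, Lemma \ref{Lflow} gives $\|\xi(t+\cdot)\|_\cE=O(t^{1-M'})$.
Together with \eqref{diff}, this contradicts \eqref{slow}.

\emph{Step 4. Proof of {\rm(i)}.} We know that
$\|u(t)\|_{L^2}=O(e^{-\theta t})$. Suppose that $\|u(t)\|_{L^2}=O(e^{-\theta't})$
for some $\theta'>\theta$. Then $\|\xi_t\|_{L^2}$ and $\|\xi\|_{L^2}$ obey the same
bound. Interpolate with $\|\xi\|_{H^{\ell+1}}=O(e^{-\theta t})$ and use
\eqref{diff}. For $z=(\zeta,\zeta_t)(0)$ we find
\[
\|e^{t\cA}z\|_{Z^0}=O(e^{-\theta''t})\qquad\text{for some }\theta''>\theta .
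\]
Choose regular points $-\theta''<a_1<a_2<-\theta$. By Proposition \ref{Pdich} on
$Z^0$,
\[
\|\Pi z\|_{Z^0}=\|S^+(-t)e^{t\cA}z\|_{Z^0}\le Ce^{-(a_1+\theta'')t}\longrightarrow0 .
\]
So $\Pi z=0$. Then Proposition \ref{Pdich} on $Z$ gives
$\|e^{t\cA}z\|_Z=O(e^{a_2t})$, which contradicts \eqref{slow}.
\end{proof}

\section{Proof of Theorem \ref{T4}}

Let $f\in C^\infty(\T)$ be positive on $(0,2\pi)$ and equal to a constant multiple
of $e^{-1/x}$ on $(0,1]$. Then $B=f(x_2)e_1$ solves \eqref{MHS}, and the same is
true of all its multiples. The fields
\[
u=U(t,x_2)\cos x_1\,e_3,\qquad b=B+V(t,x_2)\sin x_1\,e_3
\]
solve \eqref{MHD} if and only if $z=(U,V)$ solves the linear system
\begin{equation}\label{UV}
\partial_tz=Lz:=(U''-U+fV,\ -fU).
\end{equation}
This system is globally well posed in $H^r(\T)^2$ for every $r\ge0$. In this
section we use Lebesgue measure on $\T$. The energy identity is
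\begin{equation}\label{en}
\|z(t)\|_{L^2}^2+2\int_0^t\|U\|_{H^1}^2\de s=\|z(0)\|_{L^2}^2 .
\end{equation}
Let $Y$ be the closure of $C_c^\infty(0,2\pi)$ in $H^\ell(\T)$. We consider data
$z(0)=(0,V_0)$ with $V_0\in Y$.

\smallskip
\emph{Step 1. If $V_0\in C_c^\infty(0,2\pi)$, then $z(t)\to0$ in every $H^r$.} Let
$(U_1,V_1)=e^{tL}z_1$ be a smooth solution. The second component of $e^{tL}Lz_1$ is
$-fU_1$. Applying \eqref{en} to both solutions, we get
\[
\int_0^\infty\|e^{tL}Lz_1\|_{L^2}^2\de t\le C\big(\|z_1\|_{L^2}^2+\|Lz_1\|_{L^2}^2\big).
\]
The integrand is non-increasing, so
$\|e^{tL}Lz_1\|_{L^2}\le Ct^{-1/2}(\|z_1\|_{L^2}+\|Lz_1\|_{L^2})$. By induction,
\[
\|e^{tL}L^nz_1\|_{L^2}\le C_nt^{-n/2}\sum_{j=0}^n\|L^jz_1\|_{L^2}.
\]
Since we can divide by $f$, the operator $L$ maps $C_c^\infty(0,2\pi)^2$ onto
itself. Hence $\|z(t)\|_{L^2}$ decays faster than any power of $t$.

For integers $r\ge1$, the top-order coupling terms cancel in the energy estimate,
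which gives
$\frac{\mathrm d}{\mathrm dt}\|\partial^rz\|_{L^2}^2
\le C\|\partial^rz\|_{L^2}\|z\|_{H^{r-1}}$. Thus
$\|z(t)\|_{H^r}=O((1+t)^r)$, and the claim follows by interpolation.

\smallskip
\emph{Step 2. The maps $V_0\mapsto V(t)$ are not uniformly bounded from $Y$ to
$H^\ell$.} Suppose that they are. Fix $\varphi\in C_c^\infty(0,3)$ with $\varphi=1$
on $[1/2,2]$, and take $V_0(x)=\varphi(x/h)$ with $h$ small. Then
$\|V(t)\|_{L^2}\le Ch^{1/2}$ and $\|V(t)\|_{H^\ell}\le Ch^{1/2-\ell}$. Since
$\ell>3/2$, the Gagliardo--Nirenberg inequality yields
\begin{equation}\label{lip}
\|V'(t)\|_{L^\infty}\le C\|V(t)\|_{L^2}^{1-\frac3{2\ell}}\|V(t)\|_{H^\ell}^{\frac3{2\ell}}
\le C_1/h\qquad(t\ge0).
\end{equation}
Fix $\delta\in(0,1/2)$ with $3\delta C_1<1$. Let $T=f(h)^{-2}$, and let $\bar V$ be
the average of $V$ over $0\le t\le T$.

By the second equation in \eqref{UV} and by \eqref{en}, as $h\to0$,
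\[
|\bar V((1-\delta)h)-1|\le f((1-\delta)h)\int_0^T\|U\|_{L^\infty}\de t
\le C\frac{f((1-\delta)h)}{f(h)}\longrightarrow0 .
\]
On the other hand, let $\psi\ge0$ be a rescaled bump function of integral one,
supported in $[(1+\delta)h,(1+2\delta)h]$. Test the first equation in \eqref{UV}
with $\psi/f$, average in time and use \eqref{en}. This gives
\[
\Big|\int\bar V\psi\de x\Big|\le CT^{-1/2}\|\psi/f\|_{H^1}
\le Ch^{-3}\frac{f(h)}{f((1+\delta)h)}\longrightarrow0 .
\]
So $\bar V$ drops by $1-o(1)$ over a distance of at most $3\delta h$. This
contradicts \eqref{lip}.

\smallskip
\emph{Step 3. Conclusion.} By the uniform boundedness principle there is
$V_*\in Y$ whose solution is unbounded in $H^\ell$. For every $\epsilon>0$, the
datum $(0,B+\epsilon V_*(x_2)\sin x_1\,e_3)$ lies outside $W^s(B)$. By Step 1 it
lies in the closure of $W^s(B)$. These data tend to $(0,B)$ as $\epsilon\to0$, so
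$W^s(B)$ is not relatively closed in any neighbourhood of $(0,B)$. \qed

\end{document}
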